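\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\LE}{\mathrm{LE}^{\ast}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sd}{\mathsf{d}}

\title{Growth exponent and scaling limit of largest-loop-first loop-erased random walk on $\mathbb{Z}^{2}$ and $\mathbb{Z}^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_n$ be the length of the path that remains when the loops of an $n$-step simple random walk on $\mathbb{Z}^d$ are erased from the longest to the shortest. For $d=2,3$, we prove that $E(L_n)$ is regularly varying with an index $\alpha_d\in(1/2,1)$. Run at constant speed, the path converges to a simple curve of Hausdorff dimension $2\alpha_d$, which is obtained by applying the same rule to Brownian motion. We also prove that the expected graph distance between the endpoints of the walk, measured in its trace, is smaller than $E(L_n)$ by a power of $n$. This answers the questions of Shiraishi and Watanabe on the existence of the growth exponent and on the comparison with the graph distance.
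\end{abstract}

\section{Introduction}

Lawler's loop-erased random walk (LERW) \cite{Law80} is the simple path left by removing the loops of a random walk in the order in which they are completed. We call it the chronological LERW. In dimensions two and three, the following facts are known.
\begin{itemize}
\item Its growth exponent has been computed for $d=2$ (\cite{Ken}) and exists for $d=3$ (\cite{Shi18}).
\item It has a scaling limit (\cite{LSW}, \cite{Koz}), also in the natural parametrization (\cite{LV}, \cite{LiS}).
\item The planar limit can be coupled with Brownian motion as a loop-erasure of it (\cite{Zhan}, \cite{BS}).
\end{itemize}
This theory rests on a domain Markov property and on exact links with spanning trees and loop measures.

Shiraishi and Watanabe \cite{SW} studied a different rule, the largest-loop-first (LLF) loop-erasure $\LE$, which repeatedly removes a loop of the greatest duration. A related rule had been used on the Sierpi\'nski gasket (\cite{HM}, \cite{Cao}). Let $S$ be a simple random walk on $\mathbb{Z}^d$ started at the origin, let $L_n$ be the length of $\LE(S[0,n])$, and let $D_n$ be the graph distance between $S(0)$ and $S(n)$ in the graph traced by $S[0,n]$. For $d=4$, it is proved in \cite{SW} that $E(L_n)=n(\log n)^{-1/2+o(1)}$ and that the scaling limit is Brownian motion. For $d=2,3$, that paper asks whether $E(L_n)$ has a growth exponent, and how it compares with the chronological LERW and with $E(D_n)$. It names these comparisons as the motivation for the model, and it observes that the rule also makes sense for Brownian motion.

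Our first result gives the growth exponent.

\begin{thm}\label{main}
Let $d\in\{2,3\}$. There exist $\alpha_d\in(1/2,1)$ and a slowly varying function $\phi_d$ such that
$$E(L_n)=n^{\alpha_d}\phi_d(n).$$
In particular, $E(L_n)=n^{\alpha_d+o(1)}$.
\end{thm}

Let $B$ be a standard Brownian motion in $\mathbb{R}^d$, and let $K\subset[0,1]$ be the set of times that remain when the LLF rule is applied to $B[0,1]$ (see Definition \ref{def-LLF}). Using linear interpolation, put
$$S_n(t)=\sqrt{d/n}\,S(nt),\qquad \gamma_n(t)=\sqrt{d/n}\,\LE(S[0,n])\big(\min\{tE(L_n),L_n\}\big).$$

\begin{thm}\label{main2}
Let $d\in\{2,3\}$. There exist $\Lambda\in(0,\infty)$ and a simple curve $\gamma:[0,\Lambda]\to\mathbb{R}^d$ with image $B(K)$, both measurable functions of $B[0,1]$, such that
$$\big(S_n|_{[0,1]},\ \gamma_n,\ L_n/E(L_n)\big)\longrightarrow\big(B|_{[0,1]},\ \gamma(\,\cdot\wedge\Lambda),\ \Lambda\big)$$
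in distribution, with the uniform topology for paths. Almost surely, $K$ has Hausdorff dimension $\alpha_d$ and $B(K)$ has Hausdorff dimension $2\alpha_d$.
\end{thm}

\begin{thm}\label{main3}
Let $d\in\{2,3\}$. There exist $c,C>0$ such that $E(D_n)\le Cn^{\alpha_d-c}$ for all $n\ge1$.
\end{thm}

\begin{rem}
The effective resistance between $S(0)$ and $S(n)$ and the number of cut times are at most $D_n$, so they obey the same bound. By contrast, for $d=4$ the means of all these quantities and of $L_n$ are $n(\log n)^{-1/2+o(1)}$ (see \cite{SW}).
\end{rem}

We now describe the proofs. Removing a longest loop splits the time interval into two parts that are then treated separately, so the erasure is encoded by a binary tree. The convergence of this tree is not hard. The difficulty lies in the length, which is neither monotone nor subadditive: a small change in the path can create a long loop and alter the whole tree. The main step is a pattern theorem (Theorem \ref{pattern}). It says that any suitable Brownian event of positive probability occurs, without being erased, in a positive fraction of the surviving time blocks. To prove it, we replace a short erased loop by a copy of the pattern, after showing that in most places this leaves the longer erased loops unchanged. The pattern theorem makes every subsequential limit of the length comparable to one box count, and this forces the limit to be unique. A pattern containing a shortcut then gives Theorem \ref{main3}.

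Several ideas come from earlier work. Maxima over subintervals and their exponential tails (Lemma \ref{tail}) are used by B\"aumler and Hutchcroft \cite{BH} and by Shiraishi \cite{Shi26}, and the latter also uses record scales. These papers construct the distance exponent for the graph of intersecting Brownian time blocks, relying on the triangle inequality. Pattern theorems go back to Kesten \cite{Kes}. Lemma \ref{animal} is a tree version of the greedy lattice animal bound \cite{CGGK}, and Lemma \ref{hit} is a form of an estimate of Lawler \cite{Law96}. Proving uniqueness through an optimal constant follows Gwynne and Miller \cite{GM}. Shortcuts were used to separate exponents in percolation by Damron, Hanson and Sosoe \cite{DHS}.

The following problems are not solved here.
\begin{itemize}
\item Find the value of $\alpha_d$, and compare it with the exponent of the chronological LERW.
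\item Decide whether $\phi_d(n)$ converges to a positive constant.
\end{itemize}

Section 2 contains notation and general estimates. Section 3 treats the LLF loop-erasure of Brownian motion, and Section 4 proves the pattern theorem. Theorems \ref{main} and \ref{main2} are proved in Section 5, except for the strict inequality $\alpha_d>1/2$. That inequality and Theorem \ref{main3} are proved in Section 6.

\section{Notation and preliminaries}

Throughout, $d\in\{2,3\}$, and $S$ and $B$ are extended to negative times by independent copies. The positive constants $c,C$ may change from line to line. All $\sigma$-fields are completed, so that events defined by a quantifier over intervals or paths are measurable.

Intervals are compact unless stated otherwise. We write $|I|$ for the length of $I$, and $I^{(k)}$ for the concentric interval of length $k|I|$. Two intervals \emph{overlap} if their intersection has positive length. An interval is \emph{dyadic} if its endpoints are dyadic rationals. A \emph{scale} is an integer power of $2$. The letters $r,s,M,\kappa,\lambda,q$ denote scales, and an \emph{$r$-block} is an interval $[ir,(i+1)r]$ with $i\in\mathbb{Z}$. For a compact set $E\subset[0,1]$, let $N_E(r)$ be the number of $r$-blocks in $[0,1]$ that meet $E$, and put
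$$T_E(r)=\sum_{r\le s\le1}N_E(s).$$

\begin{dfn}\label{def-LLF}
Let $\omega$ be a continuous path or a lattice path. In the second case only lattice times are allowed as endpoints. A \emph{loop} is an interval $[u,v]$ with $u<v$ and $\omega(u)=\omega(v)$. For $J=[a,b]$, let $\tp(J)=[u,v]$ be the longest loop in $J$, the leftmost one in case of a tie, and let $\tau(J)=v-u$. If $J$ contains no loop, take $u=v=a$. The \emph{children} of $J$ are $J^0=[a,u]$ and $J^1=[v,b]$. Iterating, we obtain intervals $J^w$ indexed by binary words, which we call the \emph{gaps} of $J$. The loops $\tp(J^w)$ are the \emph{erased loops} of $J$, and $K(J)$ is obtained from $J$ by removing their interiors. We write $T_J=T_{K(J)}$.
\end{dfn}

Distinct erased loops do not overlap, and $\tau$ does not increase from a gap to its children. By maximality,
\begin{equation}\label{split}
\text{a loop that starts in $J^0$ and ends in $J^1$ is equal to $\tp(J)$.}
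\end{equation}
Hence, for a lattice path, this is the procedure of \cite[Definition 2.3]{SW}. In particular the Lebesgue measure $L(J)$ of $K(J)$, computed for $S$, is the length of $\LE(S(J))$. For a continuous path, $\omega(K(J))$ is connected, since it is the image of the path that pauses during each erased loop.

\begin{lem}\label{restrict}
(i) Let $J'\subset J$ and $\eta\ge0$. Suppose that every erased loop of $J$ that is longer than $\eta$ and overlaps $J'$ is contained in $J'$. Then these loops are exactly the erased loops of $J'$ longer than $\eta$. In particular, $K(J')=K(J)\cap J'$ if the endpoints of $J'$ lie in $K(J)$.

(ii) If $G$ is adjacent on both sides to erased loops of $J$, and both are longer than $\tau(G)>0$, then $G$ is a gap of $J$.
\end{lem}

\begin{proof}
(i) Let $G$ be a gap of $J$ such that $G\cap J'$ is a gap of $J'$, as is true for $G=J$. If $\tau(G)\le\eta$, neither interval contains a loop longer than $\eta$. Otherwise there are two cases. If $\tp(G)\subset J'$, then $\tp(G)=\tp(G\cap J')$, and we continue with both children. If not, then $\tp(G)$ does not overlap $J'$, and we continue with the child that contains $G\cap J'$. The recursion ends because erased loops do not overlap.

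(ii) Let $H$ be the smallest gap containing $G$. Then $\tp(H)$ overlaps $G$, so it lies in $G$. Hence $H$ contains neither adjacent loop, and $H=G$.
\end{proof}

\begin{lem}\label{tail}
For intervals $I$ with integer endpoints, let $Y(I)\ge0$ be a function of the increments of $S$ or $B$ on $I$, the same for all translates of $I$. Suppose that $Y$ is increasing in $I$ and subadditive under concatenation, and that $Y([0,1])=1$. Then
$$P\big(Y(I)>k(y+1)\big)\le P\big(Y(I)>y\big)^k\qquad(k\in\mathbb{N},\ y>0).$$
Consequently $E\exp\big(cY(I)/EY(I)\big)\le e$ for an absolute constant $c$, and $EY(I)\le Cy$ whenever $y\ge1$ and $P(Y(I)>y)\le1/2$. The exponential bound also holds if $Y$ is defined on dyadic subintervals of $[0,1]$, has a finite positive mean, and its maximum over $r$-blocks tends to $0$ almost surely as $r\to0$.
\end{lem}

\begin{proof}
Let $\sigma_0=\min I$, and let $\sigma_{i+1}$ be the first integer with $Y([\sigma_i,\sigma_{i+1}])>y$. Each of these intervals has $Y\le y+1$. So $Y(I)>k(y+1)$ forces $\sigma_k\le\max I$, and the strong Markov property applies. For the last statement, use the grid $r\mathbb{Z}$ and let $r\to0$, which replaces $y+1$ by $y$.
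\end{proof}

We apply this to
$$X(I)=\max_{J\subset I}L(J),\qquad x(n)=EX([0,n]).$$
By Lemma \ref{restrict}, the measure of $K(J)\cap I$ is at most $X(I)$ for every $J$, so $X$ is subadditive. Thus $x$ is increasing and subadditive, and $c\sqrt n\le E|S(n)|\le x(n)\le n$.

We also apply it to the largest number $Z_r(I)$ of $r$-blocks in $I$ whose images under $B$ meet a single ball of radius $\sqrt r$. From any starting point, the $i$-th block meets a given ball with probability at most $C/i$. By the Markov property, the number of blocks meeting that ball has exponential tails on the scale $\log(2|I|/r)$. A union bound over a net of balls gives $EZ_r(I)\le C\log^2(2|I|/r)$. Hence
\begin{equation}\label{mult}
E\exp\big(cZ_r(I)/\log^2(2|I|/r)\big)\le e .
\end{equation}

\begin{lem}\label{animal}
There is an absolute constant $C_0$ with the following property. For each $r$-block $I\subset[0,1]$, let $Y_I\ge0$ be determined by the increments of $B$ (or of $S_n$) on $I^{(5)}$, with $Ee^{Y_I}\le e$. Then, with probability at least $1-r$,
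$$\sum_{I\cap E\ne\emptyset}Y_I\le C_0T_E(r)\qquad\text{for all compact }E\subset[0,1].$$
\end{lem}

\begin{proof}
The blocks counted by $T_E(r)$ form a rooted subtree of the binary tree, with $k\ge1+\log_2(1/r)$ vertices if $E\neq\emptyset$. There are at most $4^k$ such trees. For each of them, H\"older's inequality over the five residue classes of blocks gives $E\exp(\sum Y_I/5)\le e^{k/5}$. Now use Markov's inequality and sum over $k$.
\end{proof}

In particular, if each block is bad with probability at most $p$, then at most $C_0T_E(r)/\log(1/p)$ bad blocks meet $E$. For Brownian motion we combine Lemma \ref{animal} with the Borel--Cantelli lemma, so that its conclusion holds almost surely for all small $r$.

\begin{lem}\label{hit}
Let $Y,Y'$ be independent simple random walks, or independent Brownian motions, with $Y(0)=0$. Fix $Q,\epsilon>0$. If $\xi$ is large, then for every $t\ge1$, with probability at least $1-\xi^{-Q}$,
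$$\sup_{|z|\le\sqrt t}P\big(Y'[0,\xi t]\cap Y[0,\xi t]=\emptyset\ \big|\ Y,\ Y'(0)=z\big)\le\epsilon .$$
For Brownian motion this holds for all $t>0$.
\end{lem}

\begin{proof}
Put $R_k=8^k\sqrt t$ for $1\le k\le m=\lfloor\frac14\log_8\xi\rfloor$. Let $\beta_k$ be the piece of $Y$ that starts when $Y$ first reaches radius $2R_k$ and ends when it has moved a further distance $R_k/2$. Call $k$ good if, from every point within distance $R_k$ of the origin, $Y'$ hits $\beta_k$ before reaching radius $4R_k$ with probability at least $c$.

Given $p>0$, we can choose $c$ so that $k$ is good with conditional probability at least $1-p$, given the earlier pieces. For $d=2$ this follows from planarity. For $d=3$, the normalized occupation measure of a path of duration $t'$ has mean Green energy at most $C/\sqrt{t'}$. So the capacity of $\beta_k$ is at least $c_pR_k$ with probability at least $1-p$, which suffices.

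For small $p$, at least half of the indices are good, except with probability $2^mp^{m/2}\le\xi^{-Q}/2$. In that case $Y'$ avoids all the $\beta_k$ until it reaches radius $4R_m$ with probability at most $(1-c)^{m/2}$. Finally, both paths reach that radius by time $\xi t$, except with probability $Ce^{-c\sqrt\xi}$.
\end{proof}

\section{LLF loop-erasure of Brownian motion}

Unless another path is specified, loops and gaps now refer to $B$. Almost surely, every nondegenerate interval contains a loop and no dyadic time is an endpoint of a loop (see \cite{MP}). A loop is \emph{locally maximal} if no loop with nearby endpoints is longer.

\begin{lem}\label{noties}
Almost surely, distinct locally maximal loops have distinct lengths.
\end{lem}

\begin{proof}
Suppose not. Then there are rational intervals $I_1,\dots,I_4$ and $\epsilon>0$, with $I_1$ more than $\epsilon$ to the left of the others, such that the following has positive probability. There are loops $[u,v]$ and $[u',v']$ of equal length, with $u,v,u',v'$ in $I_1,\dots,I_4$ respectively and $u$ more than $\epsilon$ from the ends of $I_1$. No longer loop runs from the $\epsilon$-neighborhood of $I_1$ to $I_2$, or from $I_3$ to $I_4$. For $|h|<\epsilon$, put
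\begin{align*}
\Gamma_h={}&\max\{t'-t:\ t\in I_1,\ t'\in I_2,\ B(t+h)=B(t')\}\\
&-\max\{t'-t:\ t\in I_3,\ t'\in I_4,\ B(t)=B(t')\},
\end{align*}
with $\Gamma_h=\infty$ if either set is empty. On the event above, $\Gamma_h=h$. Changing $h$ only changes the variance of the Gaussian increment between the first piece of path and the others. So the law of $\Gamma_h$ is absolutely continuous with respect to that of $\Gamma_0$. Then $\Gamma_0$ has uncountably many atoms, which is impossible.
\end{proof}

We work on these almost sure events. A nondegenerate interval $J$ is \emph{regular} if no loop in $J$ shares an endpoint with $J$. Dyadic intervals are regular. If $J$ is regular, then $\tp(J)$ lies in its interior and is its only longest loop, and both children are regular by \eqref{split}. The gaps shrink to a point along every branch of the tree, because erased loops do not overlap and every interval contains a loop. So $K(J)$ is a Cantor set. For $t<t'$ in $K(J)$, applying \eqref{split} to the smallest gap containing both times shows that
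\begin{equation}\label{simple}
B(t)=B(t')\quad\text{if and only if}\quad[t,t']\text{ is an erased loop of }J.
\end{equation}
Hence $B(K(J))$ is a simple arc. A gap is \emph{inner} if it contains no endpoint of $J$. An inner gap $G$ is adjacent to two erased loops, both longer than $\tau(G)$.

Call a sequence of paths $(\omega_n)$ \emph{approximating} if $\omega_n\to B$ locally uniformly and every loop of $B$ is a limit of loops of $\omega_n$. The constant sequence $\omega_n=B$ is an example. For intervals $J_n$, gaps and erased loops are computed for $\omega_n$.

\begin{lem}\label{approx}
(i) Let $(\omega_n)$ be approximating and let $J_n\to J$, where $J$ is regular. Then $J_n^w\to J^w$ for each $w$. For $\ell=\tp(J^w)$ and large $n$, the loop $\tp(J_n^w)$ is the leftmost longest loop of $\omega_n$ with endpoints near those of $\ell$. We denote it by $\ell_n$. For large $n$ it does not depend on $J$ or $(J_n)$, and it equals $\ell$ if $\omega_n=B$.

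(ii) The path $S_n$, together with the closed set of pairs of lattice times at which it takes equal values, converges in distribution to $B$ together with $\{(t,t'):B(t)=B(t')\}$, in the Fell topology for sets. Hence, in a Skorokhod representation, $(S_n)$ is approximating.
\end{lem}

\begin{proof}
(i) Every limit point of $\tp(J_n)$ has equal values of $B$ at its ends and lies in $J$. It is at least as long as $\tp(J)$, since $\tp(J)$ is a limit of loops in $J_n$. So it equals $\tp(J)$. The rest follows by induction on $w$.

(ii) On any bounded time interval, we can couple $S_n$ and $B$ so that $\sup|S_n-B|\le n^{-1/5}$ with probability tending to $1$ (\cite[Lemma 3.1]{Law96}). Limits of loops of $S_n$ are then loops of $B$ or single points. Conversely, let $I<I'$ be disjoint rational intervals. If $B(I)$ meets $B(I')$, there is a first time $\sigma\in nI'$ at which $S$ is within distance $n^{1/3}$ of $S(nI)$. Apply Lemma \ref{hit}, with $t=n^{2/3}$ and $\xi=n^{1/6}$, at every time in $nI$, and then use the strong Markov property at $\sigma$. It follows that, with probability tending to $1$, whenever $B(I)$ meets $B(I')$ the path $S_n$ has a loop with endpoints within $o(1)$ of $I$ and $I'$.
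\end{proof}

We next describe pieces of path that can be moved to another place without destroying their long erased loops. For an interval $V$, put
$$B^V(t)=|V|^{-1/2}\big(B(\min V+t|V|)-B(\min V)\big),\qquad 0\le t\le1.$$

\begin{dfn}\label{def-core}
Let $0<\eta<1$ and $R\in\mathbb{N}$. A continuous path $f$ on $[0,1]$ is \emph{$(\eta,R)$-admissible} if it has a continuous extension to $[-1,2]$ such that
\begin{itemize}
\item every loop of the extension that is not contained in $(0,1)$ is shorter than $\eta$;
\item $f(-1)$ and $f(2)$ lie on the boundary of an open ball of radius at most $R$ that contains $f((-1,2))$.
\end{itemize}
A \emph{label} is a quadruple $(V,\eta,R,w)$ with $V$ dyadic and $\eta$ rational. The gap $V^w$ is a \emph{core} with this label if $B^V$ is $(\eta,R)$-admissible, $V^w$ is an inner gap of $V$, and its two adjacent erased loops are longer than $\eta|V|$. An interval $J$ \emph{retains} the core if these two loops are erased loops of $J$. The core is then a gap of $J$, by Lemma \ref{restrict}(ii).
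\end{dfn}

\begin{lem}\label{compact}
Let $(\omega_n)$ be approximating and let $J_n\subset[0,1]$ be arbitrary intervals. After passing to a subsequence, there is a compact set $K_\infty$, containing all limit points of the sets $K(J_n)$, with the following property. All but countably many $t\in K_\infty$ lie in the interior of arbitrarily short cores, with $V\subset[0,1]$, whose adjacent loops $\ell,\ell'$ are such that $\ell_n$ and $\ell'_n$ are erased loops of $J_n$ for all large $n$.
\end{lem}

\begin{proof}
We may assume that $J_n^w\to J_\infty^w$ and $\tp(J_n^w)\to\ell^w$ for every $w$. No loop of $B$ in the interior of $J^w_\infty$ is longer than $\ell^w$, since such a loop is a limit of loops in $J_n^w$. Hence the $J^w_\infty$ shrink to a point along every branch. Let $K_\infty$ be $\lim J_n$ with the interiors of the $\ell^w$ removed. Discarding countably many points, fix $t\in K_\infty$ that is not an endpoint of any $J_\infty^w$, and whose one-sided neighborhoods all contain uncountably many points of $K_\infty$.

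We first find a regular interval on the branch of $t$. Call a loop $\ell^w$ on this branch interior if it lies in the interior of $J^w_\infty$. Infinitely many of the loops to the left of $t$ are interior, since otherwise $K_\infty$ would be countable just to the left of $t$. If $\ell^w=[u,v]$ is one of them, the next loop on the left of $t$ cannot start at $v$, because the union of the two would be a longer loop in the interior of $J_\infty^w$. So the next loop is also interior. The same holds on the right. Far along the branch we therefore find an interval $H=J_\infty^{w'}$ that is adjacent to interior loops on both sides. Suppose that a loop in $H$ shared an endpoint with $H$. Joining it to the adjacent interior loop (to the earlier one on the branch, if the loop is all of $H$) would give the same contradiction. So $H$ is regular. By Lemma \ref{approx}(i), it remains to find short cores around $t$ that are inner gaps of $H$.

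Take a short gap $H_1\ni t$ of $H$ such that $B(H_1)$ lies in an open ball whose closure contains neither $B(\min H)$ nor $B(\max H)$. By \eqref{split} and \eqref{simple}, the parts of the arc $B(K(H))$ before and after $H_1$ are disjoint, and they meet $B(H_1)$ only at its two ends. Extend $B|_{H_1}$ along these two arcs, parametrized injectively, until they reach the boundary of the ball. This creates no new loop.

Let $G\ni t$ be an inner gap of $H_1$, and let $V$ be a dyadic interval in the interior of $H_1$. If $V$ is close to $H_1$, then $G$ is a gap of $V$ with the same adjacent loops, by Lemma \ref{approx}(i). Moreover, since $H_1$ is regular, the loops in $H_1$ that are not in the interior of $V$ are then as short as we wish. Choosing $\eta|V|$ between their lengths and those of the adjacent loops, we see that $G$ is a core.
\end{proof}

\begin{cor}\label{finite}
For $\delta,p>0$, there are $c>0$ and a finite set $\mathcal I$ of labels with $V\subset[0,1]$ such that, with probability at least $1-p$, the following hold for every interval $J\subset[0,1]$.
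\begin{itemize}
\item[(a)] If $\diam B(K(J))\ge\delta$, then $J$ retains a core with label in $\mathcal I$.
\item[(b)] If $\nu$ is a measure on $K(J)$ of mass at least $\delta$, and $\nu(I)\le|I|^{1/4}$ for all intervals $I$, then $J$ retains a core $G$ with label in $\mathcal I$ and $\nu(G)\ge c$.
\end{itemize}
\end{cor}

\begin{proof}
It suffices to show that some $\mathcal I$ and $c$ work for almost every path. If none does, choose $J_n$ (and $\nu_n$) violating (a) (or (b)) for the first $n$ labels and $c=1/n$. Apply Lemma \ref{compact} with $\omega_n=B$. In case (a), $B(K_\infty)$ contains a nondegenerate continuum, so $K_\infty$ is uncountable. Hence one core is retained by $J_n$ for all large $n$ in the subsequence, a contradiction. In case (b), a weak limit of the $\nu_n$ is nonzero, has no atoms, and is carried by $K_\infty$. It therefore charges the interior of one of the countably many cores given by the lemma, again a contradiction.
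\end{proof}

\section{A pattern theorem}

\begin{dfn}\label{def-pattern}
A \emph{pattern} consists of a number $p>0$, a finite set of types $(\theta,\eta,R)$ with $\theta\in(0,1]$ a dyadic rational, and, for each scale $r\le1$, a type and a set $A_r$ of $(\eta,R)$-admissible paths of Wiener measure at least $p$. A dyadic interval $V\subset J$ is an \emph{occurrence in $J$ at scale $r$} if $|V|=\theta r$, $B^V\in A_r$, and every erased loop of $J$ that overlaps $V$ and is longer than $\eta|V|$ is contained in $V$.
\end{dfn}

By Lemma \ref{restrict}, the erased loops of an occurrence $V$ that are longer than $\eta|V|$ are erased loops of $J$. Also, an occurrence in an interval with endpoints in $K(J)$ is an occurrence in $J$.

We say that $r$ is a \emph{growth scale} of $J\subset[0,1]$ if
$$T_J(s)\le(r/s)^{1/3}\,T_J(r)\qquad\text{for all }r\le s\le1.$$
In that case $T_J(r)\ge r^{-1/3}$. If $J$ is regular, then $B(K(J))$ is a nondegenerate connected set. The H\"older continuity of $B$ thus gives a random $c>0$ with
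\begin{equation}\label{holder}
T_J(r)\ge N_{K(J)}(r)\ge c\,r^{-0.45}\qquad(r\le1).
\end{equation}
So $J$ has arbitrarily small growth scales.

\begin{thm}\label{pattern}
There are constants $j\in\mathbb{N}$ and $c_1>0$ with the following property. For every pattern there are $\rho>0$ and an almost surely positive random variable $r_0$ such that, whenever $r\le r_0$ is a growth scale of an interval $J\subset[0,1]$, at least $c_1T_J(r)$ blocks of length $s=2^jr$ contain an occurrence in $J$ at a scale in $[\rho s,s]$.
\end{thm}

We begin by showing that many blocks contain cores. Labels and events for $[0,1]$ are transferred to any block by translation and Brownian scaling.

\begin{lem}\label{rich}
There are $j\in\mathbb{N}$, $c_1,p_1>0$ and a finite set $\mathcal I$ of labels with the following property. Suppose that each block is declared bad on an event of probability at most $p_1$, determined by the increments on that block. Then, almost surely, for all small $r$ and all $J\subset[0,1]$ having $r$ as a growth scale, at least $c_1T_J(r)$ blocks of length $2^jr$ are not bad and contain a core with label in $\mathcal I$ that is retained by $J$.
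\end{lem}

\begin{proof}
Put $s=2^jr$ and $T=T_J(r)$. The number of $r$-blocks meeting $K(J)$ is $T-T_J(2r)\ge T/5$. Call an $s$-block $I$ thin if $\diam B(K(J)\cap I)<\sqrt r$. A thin block contains at most $Z_r(I)$ of these $r$-blocks. By \eqref{mult} and Lemma \ref{animal}, the thin blocks together contain at most
$$Cj^2T_J(s)\le Cj^22^{-j/3}T\le T/10$$
of them, once $j$ is fixed large enough. So at least $2^{-j}T/10$ of the $s$-blocks meet $K(J)$ and are not thin.

Take $\mathcal I$ from Corollary \ref{finite} with $\delta=2^{-j/2}$ and $p=p_1$. Among the blocks meeting $K(J)$, at most $C_0T/\log(1/(2p_1))$ are bad or violate the corollary. This is at most $2^{-j}T/20$ if $p_1$ is small. In each remaining block $I$, apply Corollary \ref{finite}(a) to the interval between the first and last points of $K(J)\cap I$, and use Lemma \ref{restrict}(i).
\end{proof}

The next lemma bounds the number of places where a small change of the path could change a top loop.

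\begin{lem}\label{near}
With probability at least $1-Cr^{20}$, the following holds for every interval $G\subset[0,5]$. At most $r^{-1/10}$ of the $r$-blocks contain a time $u\in G$ for which there is $t\in G$ with
$$|B(u)-B(t)|\le\sqrt r\qquad\text{and}\qquad|u-t|\ge\tau(G)-r.$$
\end{lem}

\begin{proof}
We may assume that $r$ is small. By time reversal, it suffices to count the times $u$ for which $t\le u$. Put $h=r^{39/40}$ and $l=\log(1/r)$. Call $g\in r\mathbb{Z}$ \emph{fat} if an independent Brownian motion, started anywhere within distance $2l\sqrt r$ of $B(g)$, hits $B[g-h,g]$ within time $h$ with probability at least $1/2$. By Gaussian tails, \eqref{mult} and Lemma \ref{hit}, the following hold on $[0,5]$ except with probability $Cr^{20}$:
\begin{itemize}
\item $B$ oscillates by at most $l\sqrt r$ over intervals of length $3r$, and by at most $l\sqrt h$ over intervals of length $2h$;
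\item each ball of radius $2l\sqrt h$ meets the images of at most $r^{-1/20}$ of the $r$-blocks;
\item every $g\in r\mathbb{Z}$ is fat.
\end{itemize}

Fix $a,m\in r\mathbb{Z}\cap[0,6]$. Call $\sigma$ a trial time if there is a fat $g\in[a+h,\sigma-m]$ with $|B(\sigma)-B(g)|\le2l\sqrt r$. Let $\sigma_1$ be the first trial time, and let $\sigma_{i+1}$ be the first one in $[\sigma_i+h,\infty)$. These are stopping times. With conditional probability at least $1/2$, trial $i$ succeeds, meaning that $B[\sigma_i,\sigma_i+h]$ meets the corresponding piece $B[g-h,g]$. A success produces a loop of length at least $m$ in $[a,\sigma_i+h]$. By a union bound, we may assume that for no pair $(a,m)$ do the first $\lceil l^2\rceil$ trials all fail.

Given $G$, let $a$ be the first point of $r\mathbb{Z}$ in $[\min G,\infty)$, and let $m$ be the least multiple of $r$ exceeding $\tau(G)$. All trials with $\sigma_i\le\max G-h$ fail, so there are at most $l^2$ of them. Now let $t\le u$ be as in the statement. If $t\le\min G+2h$, then $B(u)$ is within $2l\sqrt h$ of $B(\min G)$, which accounts for at most $r^{-1/20}$ blocks. Otherwise a grid point $g\in[t-3r,t-2r]$ satisfies $g\ge a+h$ and $u-g\ge\tau(G)+r\ge m$, so $u$ is a trial time. Then either $u>\max G-h$, or $u\in[\sigma_i,\sigma_i+h)$ for one of the failed trials. This accounts for at most $(l^2+1)(h/r+2)$ blocks. The total is less than $r^{-1/10}/2$.
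\end{proof}

We now show how to replace an erased loop by a pattern.

\begin{lem}\label{insert}
Fix a pattern. Let $H$ be regular, let $G$ be a gap of $H$ with $\tp(G)=[u,v]$, and let $\epsilon>0$. There is a dyadic interval $U$ in the interior of $G$ such that, for each sufficiently small $\kappa$, there is $q>0$ with the following property. Let $B'$ be obtained from $B$ by resampling it on $U$ as a Brownian bridge. For every $r$, with $(\theta,\eta,R)$ the type of $A_r$, the following hold with conditional probability at least $q$ given $B$:
\begin{itemize}
\item[(i)] $B'(U)$ lies within distance $\epsilon$ of $B(u)$;
\item[(ii)] the strict ancestors of $G$ in $H$ have the same top loops for $B'$ as for $B$;
\item[(iii)] there is a dyadic $V\subset U$ with $|V|=\theta\kappa$ and $(B')^V\in A_r$, such that every loop of $B'$ in $G$ that meets $V$ and is not in its interior is shorter than $\eta|V|$.
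\end{itemize}
\end{lem}

\begin{proof}
We are free to decrease $\epsilon$. Write $G=[a,b]$ and $z=B(u)$. Let $t_1$ and $t_2$ be the first and last times in $G$ at which $B$ is in the closed ball $\mathcal B$ of radius $\epsilon/2$ about $z$. By \eqref{split}, $t_1\uparrow u$ and $t_2\downarrow v$ as $\epsilon\to0$, and $B[a,t_1]\cap B[t_2,b]=\emptyset$. Let $U$ be a dyadic neighborhood of $[t_1,t_2]$, within $\epsilon$ of it and so small that $|B-z|<\epsilon$ on $U\setminus[t_1,t_2]$.

We claim that (i) implies (ii) if $\epsilon$ is small. Let $H'$ be a strict ancestor of $G$. Its top loop has no endpoint in $U$, so it remains a loop. Loops inside $U$ are shorter than $\tau(H')$, since $|U|\to v-u<\tau(H')$. Suppose that, for arbitrarily small $\epsilon$, some path satisfying (i) had a loop in $H'$ of length at least $\tau(H')$ with exactly one endpoint in $U$. In the limit, the other endpoint gives a time $t\in H'\setminus(u,v)$ with $B(t)=z$. Then $[u,t]$ or $[t,v]$ is a loop of $B$ in $H'$ that contains $[u,v]$ and has length at least $\tau(H')$. This contradicts the uniqueness of the longest loop in $H'$, and the claim follows.

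For small $\kappa$, choose a dyadic $V$ of length $\theta\kappa$ with $V^{(3)}\subset(t_1,t_2)$. Given an $(\eta,R)$-admissible $f$, define a path $\psi$ on $G$ as follows. Outside $[t_1,t_2]$ it equals $B$. On $V^{(3)}$ it is the rescaled extension of $f$, placed so that its ball is centered at $z$. This ball lies in the interior of $\mathcal B$ if $\kappa$ is small. On the two remaining time intervals, $\psi$ follows disjoint simple arcs across the annulus between the two spheres. Such arcs exist also for $d=2$, because there are only two of them.

Every loop of $\psi$ that meets $V$ is a loop of the extension of $f$. So $\psi$ satisfies (i) and the condition on loops in (iii). By compactness, so does every path uniformly close to $\psi$. The law of $(B')^V$ is equivalent to Wiener measure. Given $(B')^V=f$, the path $\psi$ is in the support of $B'|_G$. Hence the probability in question is at least the integral over $A_r$ of a function that is positive on all $(\eta,R)$-admissible paths and depends on $r$ only through its type. Such integrals over sets of measure at least $p$ are bounded below, and there are finitely many types.
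\end{proof}

\begin{lem}\label{zeroone}
Fix a pattern, a dyadic interval $V_0\subset[0,1]$ and a word $w$, and put $J=V_0^w$. For a scale $s_0\le1$, consider the shifted pattern $(A_{s_0r})_{r\le1}$. The probability that it has no occurrence in $J$ at any scale in $[\rho,1]$ tends to $0$ as $\rho\to0$, uniformly in $s_0$.
\end{lem}

\begin{proof}
\emph{Step 1: candidates.} Take $j,c_1,p_1,\mathcal I$ from Lemma \ref{rich}. Call $[0,1]$ good if every core $H$ with label in $\mathcal I$ satisfies the following.
\begin{itemize}
\item We have $\tau(H)\ge\eta_0$.
\item $H$ has at least $\lambda^{1/3}$ gaps $G$ of length at most $1/\lambda$ whose top loops start at times more than $1/\lambda$ apart. For each of them, the conclusion of Lemma \ref{insert} holds with $\epsilon=\lambda^{-1/2}$, the given $\kappa$ and $q$, and an interval $U$ with endpoints in $q\mathbb{Z}$.
\end{itemize}
We call these gaps \emph{candidates}, and the starting times of their top loops \emph{roots}. By \eqref{holder}, for large $\lambda$ the set $K(H)$ has more than $\lambda^{1/3}$ points at mutual distances above $3/\lambda$, and each of them lies in arbitrarily short gaps. So we can fix $\eta_0$, then take any large $\lambda$, then a small $\kappa$ and a small $q$, so that $[0,1]$ is good with probability at least $1-p_1$.

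Let $r$ be a small growth scale of $J$, and put $s=2^jr$, $r'=s/\lambda$ and $T=T_J(r)$. By Lemma \ref{rich}, at least $c_1T$ good $s$-blocks contain a core with label in $\mathcal I$ that is a gap of $J$.

\emph{Step 2: few roots are exposed.} Call $u\in K(J)$ \emph{exposed} if there are a gap $H'\ni u$ of $V_0$ with $\tau(H')\ge\eta_0s$, and a time $t\in H'$, such that
$$|B(u)-B(t)|\le\sqrt{r'},\qquad|u-t|\ge\tau(H')-r'.$$
We claim that at most $C\lambda^{1/10}T$ of the $r'$-blocks contain exposed times, where $C$ does not depend on $\lambda$.

Suppose that $M\le|u-t|<2M$, and write $M=\xi r'$. Then $\xi\ge\eta_0\lambda/4$, and since $r$ is a growth scale,
\begin{equation}\label{TM}
T_J(\xi r')\le C(\lambda/\xi)^{1/3}\,T\qquad\text{for all scales }\xi\in[\eta_0\lambda/4,\,1/r'].
\end{equation}
Replace $H'$ by its earliest ancestor that still satisfies $\tau(H')\le|u-t|+r'$. Each endpoint of $H'$ is then an endpoint of $V_0$, or of an erased loop of $V_0$ longer than $M$. Let $I$ be an $M$-block containing $u$. Since erased loops do not overlap, there are only boundedly many possibilities for $H'\cap I^{(5)}$, given $I$. This interval contains $u$ and $t$, and its top loop has length at most $|u-t|+r'$.

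Call $I$ faulty if the conclusion of Lemma \ref{near}, rescaled to $I^{(5)}$ and with $1/\xi$ in place of $r$, fails. This has probability at most $C\xi^{-20}$. A block that is not faulty contributes at most $C\xi^{1/10}$ exposed $r'$-blocks for this value of $M$. By \eqref{TM}, the total contribution of such blocks is at most
$$C\sum_{\xi\ge\eta_0\lambda/4}\xi^{1/10}(\lambda/\xi)^{1/3}\,T\le C\lambda^{1/10}T.$$

A faulty block contributes at most $\xi$. By the Borel--Cantelli lemma, for small $r$ there is no faulty block with $\xi\ge(r')^{-1/8}$. For smaller $\xi$, apply Lemma \ref{animal} at the scale $\xi^3M=\xi^4r'\le\sqrt{r'}$, with $Y_{I'}$ the number of faulty $M$-blocks in $I'$. Here $Ee^{Y_{I'}}\le(1+C\xi^{-20})^{\xi^3}\le e$ when $\lambda$ is large, and the exceptional probabilities are summable over $r$ and $\xi$. So at most $C_0T_J(\xi^4r')$ faulty $M$-blocks meet $K(J)$. By \eqref{TM}, their total contribution is at most $C\sum_\xi\xi(\lambda/\xi^4)^{1/3}T\le CT$. This proves the claim.

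Let $W(s)$ be the number of good $s$-blocks that contain a core with label in $\mathcal I$ which is a gap of $J$ and has a candidate whose root is not exposed. A block from Step 1 that is not counted contains at least $\lambda^{1/3}$ exposed $r'$-blocks. Fixing $\lambda$ large, we obtain $W(s)\ge c_1T/2\ge s^{-1/4}$ when $r$ is a small growth scale. So, almost surely, $W(s)\ge s^{-1/4}$ for infinitely many $s$. Note that $W$ does not depend on $s_0$.

\emph{Step 3: resampling.} Let $F_s$ be the event that there is no occurrence in $J$ at scale $\kappa s$. Fix an $s$-block $I$ and one of the at most $q^{-2}$ possible intervals $U\subset I$. Let $B'$ be obtained by resampling $B$ on $U$, so that $B'$ is again a Brownian motion. Suppose that $I$ is counted in $W(s)$ through a core $H$ and a candidate $G$ with root $u$ and interval $U$. With conditional probability at least $q$, conclusions (i)--(iii) of Lemma \ref{insert} hold, with the set that the shifted pattern assigns to the scale $\kappa s$.

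In that case, consider a strict ancestor $H'$ of $H$ in $V_0$. A loop of $B'$ inside $U$ has length at most $r'<\tau(H')$. Suppose that a loop of $B'$ in $H'$, of length at least $\tau(H')$, had one endpoint in $U$ and the other at a time $t\notin U$. By (i), the time $t$ would show that $u$ is exposed. So $H'$ keeps its top loop. Together with (ii), this shows that $J$ is unchanged, that $G$ is still a gap of $J$, and that the erased loops of $J$ outside $G$ are unchanged. By (iii), $B'$ has an occurrence in $J$ at scale $\kappa s$ inside $I$. If $B$ satisfies $F_s$, then every such occurrence for $B'$ meets $I$.

For a given path, at most three blocks $I$ can contain an occurrence and meet all the others. Summing over $I$ and $U$ gives
$$E\big(W(s)\,;F_s\big)\le3q^{-3}.$$
Therefore, for any scale $s_1$, the probability in the statement is at most
$$P\big(W(s)<s^{-1/4}\text{ for all }s\in[\rho/\kappa,s_1]\big)+3q^{-3}\sum_{s\le s_1}s^{1/4}.$$
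Let $\rho\to0$ and then $s_1\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pattern}]
Declare an $s$-block bad if it has a core with label in $\mathcal I$ in which there is no occurrence at a scale in $[\rho s,s]$. By Lemma \ref{zeroone} and Brownian scaling, we can choose $\rho$ so that this has probability at most $p_1$ for every $s$. Now apply Lemma \ref{rich}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}

We first list the properties that a limit of the length should have, and show that they determine it up to a constant factor.

\begin{dfn}\label{def-family}
An \emph{additive family} $\mu$ assigns to each dyadic $J\subset[0,1]$ a finite measure $\mu_J$ on $K(J)$, without atoms, such that
\begin{itemize}
\item[(M1)] $\mu_J$ is a measurable function of the increments of $B$ on $J$, the same for all dyadic translates of $J$;
\item[(M2)] if two loops are erased in both $J$ and $J'$, then $\mu_J=\mu_{J'}$ between them.
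\end{itemize}
Write $|\mu_J|$ for the total mass. Put $X_\mu(I)=\sup_{J\subset I}|\mu_J|$ and $x_\mu(h)=EX_\mu([0,h])$. We call $\mu$ a \emph{length family} if $0<x_\mu<\infty$ and, for some $c,C>0$ and all scales $r'\le r\le1$,
\begin{align}
&E\exp\big(cX_\mu([0,r])/x_\mu(r)\big)\le e,\label{M3}\\
&x_\mu(r')\le C(r'/r)^{1/3}x_\mu(r).\label{M4}
\end{align}
\end{dfn}

Let $I$ be dyadic, and take two erased loops of $J$ in the interior of $I$. By Lemma \ref{restrict}(i), they are also erased in any sufficiently small dyadic neighborhood $J'\subset I$ of their convex hull. The intervals between such pairs of loops exhaust $K(J)\cap I$ up to finitely many points. So (M2) shows that $\mu_J|_I$ is determined by $B$ and $(\mu_{J'})_{J'\subset I}$, and that
\begin{equation}\label{dom}
\mu_J(I)\le X_\mu(I).
\end{equation}
In particular, $X_\mu$ and $x_\mu$ are increasing and subadditive.

\begin{lem}\label{massive}
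Let $\mu$ be an additive family satisfying \eqref{M3}, and let $r$ be a scale for which \eqref{M4} holds for all $r'\le r$. Then there are a type and a set $A_r$, as in Definition \ref{def-pattern}, such that
\begin{equation}\label{mass}
\mu_J(V)\ge c\,x_\mu(r)\qquad\text{for every occurrence $V$ in $J$ at scale $r$.}
\end{equation}
This mass is carried by a core that is a gap of $V$. The finite set of possible types and the numbers $p,c$ depend only on the constants in \eqref{M3} and \eqref{M4}.
\end{lem}

\begin{proof}
By the Paley--Zygmund inequality, $X_\mu([0,r])>x_\mu(r)/2$ with probability at least some $p'>0$. By a union bound, with probability at least $1-p'/4$ we have $X_\mu(I)\le C(|I|/r)^{1/4}x_\mu(r)$ for all blocks $I\subset[0,r]$. On both events, \eqref{dom} lets us apply Corollary \ref{finite}(b), rescaled to $[0,r]$ and with $p=p'/4$, to a multiple of some $\mu_J$. So, with probability at least $p'/2$, there is a core with label in $\mathcal I$ and $\mu_J$-mass at least $c\,x_\mu(r)$. By (M2), it has the same mass under $\mu_V$, where $V$ is the interval in its label. For one fixed label, this happens with probability at least $p'/(2|\mathcal I|)$. By (M1), it is a condition on $B^V$, and we let $A_r$ be the set of paths satisfying it. For an occurrence in $J$, the core is retained by $J$, so (M2) gives \eqref{mass}.
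\end{proof}

\begin{prop}\label{twosided}
Let $\mu$ be a length family. There are constants $c,C>0$ such that, almost surely, for every dyadic $J$ and every interval $G$ with endpoints in $K(J)$,
\begin{equation}\label{comp}
c\,\mu_J(G)\le\liminf_{r\to0}x_\mu(r)T_G(r)\le\limsup_{r\to0}x_\mu(r)T_G(r)\le C\mu_J(G).
\end{equation}
Every gap of $J$ has positive mass. Moreover, there is a finite random variable $\Xi$ such that, for all such $J,G$ and all $r\le1$,
\begin{equation}\label{unif}
T_G(r)\le C\mu_J(G)/x_\mu(r)+\Xi\,r^{-1/3}.
\end{equation}
The first inequality in \eqref{comp} does not require \eqref{M4}.
\end{prop}

\begin{proof}
The first inequality follows from \eqref{dom}, \eqref{M3} and Lemma \ref{animal}.

Apply Theorem \ref{pattern} to the pattern of Lemma \ref{massive}. Occurrences in different blocks do not overlap, and $x_\mu(\rho r)\ge c\,x_\mu(r)$ by subadditivity. So
\begin{equation}\label{lower}
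\mu_J(G)\ge c\,x_\mu(r)T_G(r)\qquad\text{whenever $r\le r_0$ is a growth scale of $G$.}
\end{equation}
In particular, gaps have positive mass. For a general $r$, let $r_1$ maximize $s^{1/3}T_G(s)$ over $s\in[r,1]$. Then $r_1$ is a growth scale and $T_G(r)\le(r_1/r)^{1/3}T_G(r_1)$. If $r_1\le r_0$, then \eqref{lower} and \eqref{M4} give $T_G(r)\le C\mu_J(G)/x_\mu(r)$. Otherwise $T_G(r)\le2r_0^{-1}r^{-1/3}$. This proves \eqref{unif}.

If $G$ contains a gap, then $r_1\to0$ as $r\to0$ by \eqref{holder}, which gives the last inequality in \eqref{comp}. If it does not, then $K(G)$ has at most two points and $x_\mu(r)T_G(r)\to0$.
\end{proof}

\begin{prop}\label{unique}
Any two length families differ by a deterministic constant factor.
\end{prop}

\begin{proof}
Let $\mu$ and $\mu'$ be length families. Applying \eqref{comp} to both with $G=J=[0,1]$ shows that $x_{\mu'}/x_\mu$ is bounded above and below on the scales $r\le1$. Applying it to all gaps then gives $\mu'_J\ge c\mu_J$ for all $J$, almost surely. Let $c_*$ be the largest constant with this property.

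The difference $\mu''=\mu'-c_*\mu$ is an additive family. Suppose that it is not zero. We have $X_{\mu''}\le X_{\mu'}$, whose maximum over $r$-blocks tends to $0$ by \eqref{M3} and \eqref{M4}. So Lemma \ref{tail} gives \eqref{M3} for $\mu''$. By the first inequality in \eqref{comp} for $\mu''$ and the last one for $\mu$,
$$|\mu''_J|\le C\,|\mu_J|\,\liminf_{r\to0}\frac{x_{\mu''}(r)}{x_\mu(r)}.$$
Hence the lower limit is positive. Since also $x_{\mu''}\le x_{\mu'}\le Cx_\mu$, the family $\mu''$ satisfies \eqref{M4} and is a length family. The first paragraph now gives $\mu''\ge c\mu$, contradicting the choice of $c_*$.
\end{proof}

We return to the random walk. For a dyadic interval $J$, let $J_n$ be obtained by rounding its endpoints down to $n^{-1}\mathbb{Z}$. Let $\mu^n_J$ be $n/x(n)$ times Lebesgue measure on $K(J_n)$, computed for $S_n$.

\begin{lem}\label{limit}
Suppose that, along a sequence of integers $n\to\infty$,
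\begin{equation}\label{grow}
x(m)\le C(m/n)^{1/3}x(n)\qquad\text{for all }1\le m\le n.
\end{equation}
Then, along a subsequence, $(S_n,(\mu^n_J)_J)$ converges in distribution to $(B,(\mu_J)_J)$, where $J$ ranges over all dyadic intervals. The limit satisfies (M1), (M2) and \eqref{M3}, and
$$x_\mu(h)=\lim x(\lfloor hn\rfloor)/x(n)\qquad\text{for every dyadic rational }h>0.$$
\end{lem}

\begin{proof}
Put $X^n(I)=X(nI_n)/x(n)$, which bounds $\mu^n_J(I_n)$. By Lemma \ref{tail} and subadditivity, these variables are tight and uniformly integrable. Pass to a subsequence and a Skorokhod representation in which $(S_n)$ is approximating, $\mu^n_J\to\mu_J$ and $X^n(I)\to\bar X(I)$ for all dyadic $I,J$. By Lemma \ref{tail} and \eqref{grow}, the maximum of $\bar X$ over the $r$-blocks in a bounded interval tends to $0$. So $\mu_J$ has no atoms. By Lemma \ref{approx}(i), it is carried by $K(J)$.

If $\ell,\ell'$ are erased in both $J$ and $J'$, then $\ell_n,\ell'_n$ are erased in both $J_n$ and $J'_n$ for large $n$. Lemma \ref{restrict}(i) then gives (M2). The same argument shows that $\mu_J$ does not depend on how the endpoints are rounded. So the joint law is invariant under dyadic translations.

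We next show that $\bar X(I)=X_\mu(I)$, which gives \eqref{M3} and the formula for $x_\mu$. Clearly $X_\mu\le\bar X$. For the converse, let $\tilde J_n\subset I_n$ attain the maximum in $X^n(I)$, and apply Lemma \ref{compact} to these intervals. Along a further subsequence, their normalized measures converge to a measure $\nu$ on $K_\infty$ that has mass $\bar X(I)$ and no atoms. Given $\epsilon>0$, the lemma provides cores $G_1<G_2$ with $\nu$-mass at least $\bar X(I)-\epsilon$ between them. Choose a dyadic $J'$ that starts inside a short gap of $G_1$ to the left of $\tp(G_1)$, and ends inside a short gap of $G_2$ to the right of $\tp(G_2)$. By Lemmas \ref{approx}(i) and \ref{restrict}(i), the sets $K(J'_n)$ and $K(\tilde J_n)$ agree between $\tp(G_1)_n$ and $\tp(G_2)_n$ for large $n$. Hence $|\mu_{J'}|\ge\bar X(I)-\epsilon$.

It remains to prove (M1). For non-overlapping intervals $I$, the collections consisting of the increments of $B$ on $I$ and $(\mu_{J'})_{J'\subset I}$ are independent, as they are for the walk. By the argument preceding \eqref{dom}, the masses $\mu_J(I)$ of the $r$-blocks are therefore conditionally independent given $B$. So, for any dyadic $I_0$,
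$$E\,\mathrm{Var}\big(\mu_J(I_0)\mid B\big)\le E\Big(|\mu_J|\max_{|I|=r}\mu_J(I)\Big)\longrightarrow0\qquad(r\to0).$$
Thus $\mu_J$ is a function of $B$. By the same independence, it depends only on the increments on $J$, and translation invariance gives (M1).
\end{proof}

\begin{lem}\label{allscales}
Inequality \eqref{grow} holds for all $n$, with a single constant $C$.
\end{lem}

\begin{proof}
Call a power of two $n$ a record if $x(n)n^{-1/3}\ge x(m)m^{-1/3}$ for all smaller powers of two $m$. There are infinitely many records, since $x(n)\ge c\sqrt n$, and \eqref{grow} holds along them. As $x$ is increasing, it suffices to show that the ratios of consecutive records are bounded.

Suppose not, and apply Lemma \ref{limit} along records whose ratio to the next record tends to infinity. The limit satisfies $x_\mu(1)=1$, and $x_\mu(\lambda)\le\lambda^{1/3}$ for every scale $\lambda>1$. Lemma \ref{massive} applies with $r=1$. Use the resulting set $A_1$ and its type at all scales to form a pattern.

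By Theorem \ref{pattern} and \eqref{holder}, almost surely there are infinitely many $r$ for which $[0,1]$ has at least $r^{-0.4}$ non-overlapping occurrences at scale $r$. By the Borel--Cantelli lemma, this event has probability at least $r^{0.01}$ for infinitely many $r$. Rescale time by $\lambda=1/r$. The occurrences become occurrences in $[0,\lambda]$ at scale $1$, and each has mass at least $c$ by \eqref{mass}. So $x_\mu(\lambda)\ge c\lambda^{0.39}$ for arbitrarily large $\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{limit} and \ref{allscales}, every sequence of integers tending to infinity has a subsequence along which the limit is a length family with $x_\mu(1)=1$. By Proposition \ref{unique}, there is only one such family $\mu$. So the convergence holds along all integers, and $x(\lfloor hn\rfloor)/x(n)\to x_\mu(h)$ for all dyadic rationals $h\in(0,1]$. The function $x_\mu$ is therefore multiplicative. It is also increasing, so $x_\mu(h)=h^\alpha$ for some $\alpha=\alpha_d$. Since $x$ is increasing, it is regularly varying with index $\alpha$, and $\alpha\ge1/2$. By uniform integrability and Proposition \ref{twosided},
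$$E(L_n)/x(n)\longrightarrow\bar m:=E|\mu_{[0,1]}|\in(0,\infty).$$
Hence $E(L_n)$ is regularly varying with index $\alpha$.

To see that $\alpha<1$, apply Lemma \ref{rich} to $[0,1]$ at a small growth scale $r$. Each block it provides contains an erased loop of length between $cr$ and $2^jr$. By \eqref{comp}, these loops have total length at least $c\,r\,T_{[0,1]}(r)\ge c|\mu_{[0,1]}|r^{1-\alpha}$. The total length of the erased loops of length at most $2^jr$ tends to $0$ as $r\to0$, so $\alpha<1$. The inequality $\alpha>1/2$ is proved at the end of Section 6.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $K=K([0,1])$, $F(t)=\mu_{[0,1]}([0,t])/\bar m$ and $\Lambda=F(1)$. The function $F$ is continuous and maps $K$ onto $[0,\Lambda]$. Since gaps have positive mass, two times $t<t'$ in $K$ satisfy $F(t)=F(t')$ exactly when $[t,t']$ is an erased loop. By \eqref{simple} and compactness, the formula
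$$\gamma(F(t))=B(t),\qquad t\in K,$$
defines a continuous injective curve, which is a measurable function of $B[0,1]$.

Let $K_n$ be the set $K([0,1])$ computed for $S_n$. Let $F_n(t)$ be $n/E(L_n)$ times the Lebesgue measure of $K_n\cap[0,t]$, so that $\gamma_n(F_n(t))=S_n(t)$ for $t\in K_n$. In a Skorokhod representation, $F_n\to F$ uniformly, and every limit point of the sets $K_n$ lies in $K$. Thus, if $t_n\in K_n$ and $t_n\to t$, then $F_n(t_n)\to F(t)$ and $\gamma_n(F_n(t_n))\to\gamma(F(t))$. This gives the uniform convergence of $\gamma_n$. Also $L_n/E(L_n)=F_n(1)\to\Lambda$.

By \eqref{comp}, $N_K(r)=O(r^{-\alpha})$, so $K$ has dimension at most $\alpha$. By \eqref{dom}, \eqref{M3} and the Borel--Cantelli lemma, $\mu_{[0,1]}(I)\le C|I|^\alpha\log(1/|I|)$ for all small blocks $I$. The mass distribution principle gives the matching lower bound. Finally, Kaufman's theorem \cite[Theorem 9.28]{MP} states that, for $d\ge2$, almost surely $B$ doubles the Hausdorff dimension of every set of times. So $B(K)$ has dimension $2\alpha$.
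\end{proof}

\section{Proof of Theorem \ref{main3}}

Let $\mu$ be the length family of Section 5, with $x_\mu(r)=r^\alpha$. For a compact set $E\subset\mathbb{R}$, put
$$\sm(E)=\limsup_{r\to0}r^\alpha\,\#\{r\text{-blocks meeting }E\}.$$
This is subadditive, invariant under dyadic translations, and multiplied by $\lambda^\alpha$ when $E$ is dilated by a scale $\lambda$. If $E\subset[0,1]$, then $\limsup r^\alpha T_E(r)\le C\sm(E)$. So \eqref{comp} gives
\begin{equation}\label{content}
c\,\mu_J(G)\le\sm(K(G))\le C\mu_J(G)
\end{equation}
whenever $G$ has endpoints in $K(J)$. For $t,t'\in J$, define
$$\sd_J(t,t')=\inf\big\{\sm(E):\ E\subset J\text{ compact},\ t,t'\in E,\ B(E)\text{ connected}\big\}.$$
This satisfies the triangle inequality, decreases as $J$ increases, and vanishes when $B(t)=B(t')$.

\begin{lem}\label{diam}
Almost surely, every dyadic interval $J$ has finite $\sd_J$-diameter.
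\end{lem}

\begin{proof}
We may assume that $J\subset[0,1]$. Given $t<t'$ in $J$, let $I_k$ be the maximal blocks in $[t,t']$. There are at most two of each length. The set $E=\{t,t'\}\cup\bigcup_kK(I_k)$ is compact and $B(E)$ is connected. Apply \eqref{unif} to the $O(\log(1/r))$ blocks $I_k$ of length at least $r$. The remaining blocks meet only boundedly many $r$-blocks. Since $\alpha>1/3$, we obtain $\sm(E)\le C\sum_s\max_{|I|=s}X_\mu(I)$. This sum is finite by \eqref{M3}.
\end{proof}

The next lemma constructs a long detour that survives the erasure although it can be bypassed cheaply. The loop that would erase the detour is overlapped by a longer loop, which is erased first.

\begin{lem}\label{shortcut}
For every $\epsilon>0$, there are a pattern and $c>0$ such that the following holds almost surely. If $V$ is an occurrence in a dyadic interval $J\subset[0,1]$, and $a,b$ are the first and last points of $K(J)\cap V$, then
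$$\mu_J(V)\ge c|V|^\alpha\qquad\text{and}\qquad\sd_J(a,b)\le\epsilon\,\mu_J(V).$$
\end{lem}

\begin{proof}
We construct an event on a long time interval and then rescale it by powers of two. Regard $\mathbb{R}^2$ as a subspace of $\mathbb{R}^d$, and consider the following polygonal paths, traversed at unit speed:
\begin{align*}
\varphi_1&:\ (-3,0)\to(-2,0)\to(-2,1),\\
\varphi_2&:\ (2,1)\to(2,0)\to(-2,0)\to(2,0),\\
\varphi_3&:\ (2,0)\to(3,0).
\end{align*}
Their durations are $2$, $9$ and $1$. Let $\beta_1,\beta_2,\beta_3$ be independent Brownian paths of these durations, started from points with positive densities. With positive probability, each $\beta_i$ stays within $1/10$ of $\varphi_i$, the path $\beta_1$ meets $\beta_2$, and $\beta_3$ meets $\beta_2[0,2]$. Indeed, by the support theorem we can steer $\beta_1$ close to $\beta_2(5)$ and start $\beta_3$ close to $\beta_2(1)$, and then Lemma \ref{hit} applies. By Lemma \ref{diam}, we may also require each $\beta_i$ to have $\sd$-diameter at most some constant $C_1$.

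Let $A_1$, of type $(\theta,\eta,R)$, be given by Lemma \ref{massive}, and let $\lambda$ be large. Put $t_2=2+5\lambda$, $t_3=2t_2+20$ and $V=[0,t_3+1]$. Fix a dyadic interval $V'$ of length $\theta\lambda$ with $(V')^{(3)}\subset(2,t_2)$. We ask that, up to a translation in space, the path behaves as follows.
\begin{itemize}
\item On $[0,2]$, $[t_2,t_2+9]$ and $[t_3,t_3+1]$, it coincides with paths $\beta_1,\beta_2,\beta_3$ as above.
\item On $[t_2+9,t_3]$, it stays within $1/5$ of $(2,0)$.
\item On $[2,t_2]$, its second coordinate stays above $1/2$, and $B^{V'}\in A_1$. Moreover, every loop in $[0,t_2+3]$ that meets $V'$ and is not in its interior is shorter than $\eta|V'|$.
\end{itemize}
The last requirement is met as in the proof of Lemma \ref{insert}. Place the ball of the rescaled extension high in the upper half-space. Join it to the end of $\beta_1$ and to the start of $\beta_2$ by disjoint arcs in that half-space, the first staying away from $\varphi_2$ and the second away from $\varphi_1$. Note that $\beta_1$ and $\beta_2[0,3]$ are disjoint. So these requirements have positive probability, and we may also assume that the path stays in a fixed large ball.

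The intersection of $\beta_3$ with $\beta_2[0,2]$ gives a loop of length at least $t_3-t_2-2$. Hence $\tp(V)=[u,v]$ satisfies $v>t_2+9$ and $u\le t_2+3$. The position of $B(v)$ forces $u\ge t_2$. So $V'$ lies in the child $[0,u]$, and by Lemma \ref{restrict}(i) its erased loops longer than $\eta|V'|$ are erased in $V$. By Lemma \ref{massive}, \eqref{content} and scaling, there is a gap $G$ between two such loops with $\sm(K(G))\ge c\lambda^\alpha$, where $c$ does not depend on $\lambda$. We take $\lambda$ so large that $\eta|V'|>1$.

Extend the path at its two ends by rays in the directions $(-1,0)$ and $(1,0)$, initially at unit speed. All new loops are shorter than $1$, so $B^V$ is $(1/|V|,R')$-admissible for a fixed $R'$. Rescaling this event by powers of two gives a pattern.

Consider an occurrence in $J$, and use the time units above. The gap $G$ is retained by $J$. The times $a$ and $b$ are within distance $1$ of the ends of $V$, so they belong to the time intervals of $\beta_1$ and $\beta_3$. Passing through the two intersections, we get $\sd_V(a,b)\le3C_1$. Both conclusions now follow from \eqref{content} and scaling, if $\lambda$ is large.
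\end{proof}

\begin{prop}\label{zero}
Almost surely, $\sd_J(\min J,\max J)=0$ for every dyadic $J\subset[0,1]$.
\end{prop}

\begin{proof}
Let $c^*$ be the least constant such that, almost surely, $\sd_J(t,t')\le c^*\mu_J([t,t'])$ for all dyadic $J$ and all $t<t'$ in $K(J)$. It is finite by \eqref{content}. Suppose that $c^*>0$, and take the pattern of Lemma \ref{shortcut} with $\epsilon=c^*/2$.

Let $G=[t,t']$ have endpoints in $K(J)$ and positive mass. Apply Theorem \ref{pattern} at a small growth scale $r$ of $G$. By \eqref{comp}, we obtain finitely many non-overlapping occurrences in $G$, of total mass at least $c\,r^\alpha T_G(r)\ge c'\mu_J(G)$, where $c'>0$ is deterministic. Use Lemma \ref{shortcut} across these occurrences, and the definition of $c^*$ between them. This gives
$$\sd_J(t,t')\le c^*(1-c'/2)\,\mu_J(G).$$
The same bound is trivial if $\mu_J(G)=0$. This contradicts the choice of $c^*$.
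\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
For an interval $J$ with integer endpoints, let $D(J)$ be the graph distance between the two ends of $S(J)$ in the graph traced by $S(J)$. Put $\Delta(I)=\max_{J\subset I}D(J)$ and $y(n)=E\Delta([0,n])$. Lemma \ref{tail} applies to $\Delta$, and $E(D_n)\le y(n)$. Since $y$ is increasing, it suffices to consider powers of two $n$.

Fix $k\in\mathbb{N}$ and $\epsilon>0$. By Proposition \ref{zero}, there is a scale $r\le\min\{2^{-k-1},1/16\}$ such that the following has probability at least $0.9$. Each interval $J'\subset[0,1]$ with endpoints in $2^{-k}\mathbb{Z}$ has a compact subset $E$, containing its endpoints, with $B(E)$ connected and $T_E(r)\le\epsilon r^{-\alpha}$.

By Lemma \ref{approx}(ii), for large $n$ we can couple $S_n$ and $B$ so that, with probability at least $0.9$, the sets $S_n(I^{(3)})$ and $S_n((I')^{(3)})$ share a lattice point whenever $I,I'\subset[0,1]$ are $r$-blocks with $B(I)\cap B(I')\ne\emptyset$. On these two events, the ends of $S(nJ')$ are joined through a chain of distinct enlarged blocks $I^{(3)}$ with $I\cap E\ne\emptyset$. By Lemmas \ref{tail} and \ref{animal}, with probability at least $1-r$ the resulting path has length at most
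$$\sum_{I\cap E\ne\emptyset}\Delta(nI^{(3)})\le C\,T_E(r)\,y(rn)\le C\epsilon r^{-\alpha}y(rn).$$

Every interval $J\subset[0,1]$ is either covered by six blocks of length $2^{-k}$, or consists of such a $J'$ and two end pieces with lengths between $2^{-k}$ and $2^{1-k}$. In the second case the enlarged blocks lie in $J$. With probability at least $0.9$, all $2^{-k}$-blocks $I\subset[0,1]$ satisfy $\Delta(nI)\le Ck\,y(2^{-k}n)$, by Lemma \ref{tail}. Thus $\Delta([0,n])\le Ck\,y(2^{-k}n)+C\epsilon r^{-\alpha}y(rn)$ with probability at least $1/2$. Using Lemma \ref{tail} once more, we get
$$y(n)\le C_2k\,y(2^{-k}n)+C_2\,\epsilon\,r^{-\alpha}y(rn)$$
for all large $n$, where $C_2$ does not depend on $k$, $\epsilon$ or $r$.

Choose $k$ with $C_2k2^{-k\alpha}\le1/3$, and take $\epsilon=1/(3C_2)$. This fixes $r$. For a small $c>0$, we then have
$$C_2k\,2^{-k(\alpha-c)}+C_2\,\epsilon\,r^{-c}\le1,$$
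and induction on $n$ gives $y(n)\le Cn^{\alpha-c}$. This proves Theorem \ref{main3}.

Finally, $E(D_n)\ge E|S(n)|\ge c\sqrt n$. Hence $\alpha>1/2$, which completes the proof of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} J. B\"aumler and T. Hutchcroft. On self-similar random quotients of the line. arXiv:2610.39953, 2026.

\bibitem{BS} N. Berestycki and I. Sauzedde. Brownian paths as loop-decorated SLEs. arXiv:2602.04673, 2026.

\bibitem{Cao} S. Cao. Scaling limits of loop-erased Markov chains on resistance spaces via a partial loop-erasing procedure. arXiv:2201.08899, 2022.

\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten. Greedy lattice animals I: upper bounds. \emph{Ann. Appl. Probab.} 3, 1993.

\bibitem{DHS} M. Damron, J. Hanson and P. Sosoe. Strict inequality for the chemical distance exponent in two-dimensional critical percolation. \emph{Comm. Pure Appl. Math.} 74, 2021.

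\bibitem{GM} E. Gwynne and J. Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.} 223, 2021.

\bibitem{HM} K. Hattori and M. Mizuno. Loop-erased random walk on the Sierpinski gasket. \emph{Stochastic Process. Appl.} 124, 2014.

\bibitem{Ken} R. Kenyon. The asymptotic determinant of the discrete Laplacian. \emph{Acta Math.} 185, 2000.

\bibitem{Kes} H. Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} 4, 1963.

\bibitem{Koz} G. Kozma. The scaling limit of loop-erased random walk in three dimensions. \emph{Acta Math.} 199, 2007.

\bibitem{Law80} G. F. Lawler. A self-avoiding random walk. \emph{Duke Math. J.} 47, 1980.

\bibitem{Law96} G. F. Lawler. Cut times for simple random walk. \emph{Electron. J. Probab.} 1, paper no. 13, 1996.

\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner. Conformal invariance of planar loop-erased random walks and uniform spanning trees. \emph{Ann. Probab.} 32, 2004.

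\bibitem{LV} G. F. Lawler and F. Viklund. Convergence of loop-erased random walk in the natural parameterization. \emph{Duke Math. J.} 170, 2021.

\bibitem{LiS} X. Li and D. Shiraishi. Convergence of three-dimensional loop-erased random walk in the natural parametrization. \emph{Probab. Theory Related Fields} 191, 2025.

\bibitem{MP} P. M\"orters and Y. Peres. \emph{Brownian Motion}. Cambridge University Press, 2010.

\bibitem{Shi18} D. Shiraishi. Growth exponent for loop-erased random walk in three dimensions. \emph{Ann. Probab.} 46, 2018.

\bibitem{Shi26} D. Shiraishi. Graph distance and percolation dimension of three-dimensional Brownian motion. arXiv:2610.32137, 2026.

\bibitem{SW} D. Shiraishi and S. Watanabe. Largest-loop-first loop-erased random walk on $\mathbb{Z}^4$. arXiv:2604.01748, 2026.

\bibitem{Zhan} D. Zhan. Loop-erasure of planar Brownian motion. \emph{Comm. Math. Phys.} 303, 2011.

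\end{thebibliography}

\end{document}
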